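\documentclass{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\nobreak\quad$\Box$\par\medbreak}
\newcommand{\V}{{\bf V}}
\newcommand{\D}{{\bf D}}
\newcommand{\bS}{{\bf S}}
\newcommand{\W}{{\bf W}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Distribution of the Order of a Random Element\\ of a Finite Classical Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\V$ be the order of a uniformly random element of a classical group over ${\mathbb F}_q$. Put $m=1$ for linear and unitary groups of dimension $n$, and $m=2$ for symplectic and orthogonal groups of dimension $2n$ or $2n+1$. We prove the analogue of the Erd\H os--Tur\'an law for these groups: as $n\to\infty$, uniformly in $q$,
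$$\frac{m\pi^2}{3}\cdot\frac{n-\log_q\V}{\log^2 n}-\log\log n-C$$
converges in distribution to Landau's stable law of index one. The constant $C=-0.415\ldots$ is explicit and is the same for all the groups. We also estimate both tails far outside the range of the limit law. The probability of a very large order is governed by the density of integers with a divisor in a given interval.
\end{abstract}

\noindent{\bf Keywords and phrases}: {\em classical group, finite field, element order, Erd\H os--Tur\'an law, stable distribution}

\section{Introduction}

We first specify the groups. Let $q$ be a power of a prime $p$. A {\em classical group} is a quotient $G$ of one of the following groups $\tilde G$ by a central subgroup, possibly trivial:
$$
\begin{array}{ll}
m=1:& GL(n,q),\ SL(n,q),\ U(n,q),\ SU(n,q);\\[2pt]
m=2:& Sp(2n,q),\ SO(2n+1,q),\ SO^{\pm}(2n,q),\ Spin(2n+1,q),\ Spin^{\pm}(2n,q).
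\end{array}
$$
Here $SO$ denotes the rational points of the identity component of the orthogonal group. The spin groups and $SO(2n+1,q)$ are included only for odd $q$. Every finite simple group of Lie type of large rank is one of these groups $G$. Let $\V$ be the order of a uniformly random element of $G$, and put
$$\Delta=n-\log_q\V .$$

Erd\H os and Tur\'an \cite{ET} proved that the logarithm of the order of a random permutation of $n$ letters is asymptotically normal, with mean $\frac12\log^2n$ and variance $\frac13\log^3n$. The corresponding problem for matrices is the second of the five questions that open Fulman's survey \cite{Ful2}.

Much of the work on this problem concerns averages. For fixed $q$, Stong \cite{Stong} proved that
\begin{equation}\label{mean}
\log E(\V)=n\log q-\log n+o_q(\log n)
\end{equation}
in $GL(n,q)$. For $U(n,q)$, Fulman \cite{Ful1} proved the lower bound in (\ref{mean}) and Schmutz \cite{Sch2} proved the upper bound. Eberhard and Virchow \cite{EV} estimated $E(1/\V)$ in $GL(n,q)$. All of these averages are determined by rare elements. For a typical element, the strongest result we know is due to Schmutz \cite{Sch1}: for fixed $q$, almost every element of $GL(n,q)$ has $\Delta=(\log n)^{2+o(1)}$.

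This paper determines the limiting distribution, for all classical groups and with no restriction on $q$. Put
$$L=\log n,\qquad s=\frac{3L^2}{m\pi^2},\qquad
C=\log\frac{3}{\pi^2}+\frac52-2\gamma+\frac{\zeta'(2)}{\zeta(2)},\qquad
\Y=\frac{\Delta}{s}-\log L-C,$$
where $\gamma$ is Euler's constant. The main result, Theorem \ref{main}, is that for every real $x$,
\begin{equation}\label{i1}
P(\Y>x)\longrightarrow\frac1\pi\int_0^\infty t^{-t-1}e^{-xt}\sin(\pi t)\,dt .
\end{equation}
The limit is Landau's distribution \cite{Landau}. Theorems \ref{small}, \ref{large} and \ref{verylarge} describe the tails:
\begin{align}
P(\Delta>s\log L+y)&\sim\frac{3}{m\pi^2}\,\frac{\log^2(n/y)}{y}
 &&\text{if } y/L^2\to\infty,\ y=o(n),\label{i2}\\
-\log P(\Y\le -x)&\sim e^{x-1}
 &&\text{if } x\to\infty,\ e^x=o(L/\log^3L),\label{i3}\\
P(\Delta\le L^{1+u})&=n^{-h(u)+o(1)}
 &&\text{for fixed } 0<u<1.\label{i4}
\end{align}
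Here $h(u)$ is the limiting proportion of integers with a divisor in $(L^u,L]$, in the sense of Lemma \ref{divisors}. It equals $1-e^{-\gamma}u$ when $u\le\frac12$. As corollaries we obtain the mean of $\log\V$, and we extend (\ref{mean}) to all classical groups. We do not obtain sharp estimates in the transition range between (\ref{i3}) and (\ref{i4}).

The proof has three steps. Section 2 replaces $\Delta$ by the number $\D$ of repeated eigenvalues of a random signed permutation matrix. It uses a counting formula of Lehrer and of Niemeyer and Praeger, together with the cyclotomic factorization used in \cite{Stong,Sch2}. Section 3 makes the cycles independent. Section 4 computes the Laplace transform of $\D$. There we differentiate its logarithm and apply Harris's inequality, an idea taken from Janson \cite{Janson}. The stable law comes from pairs of cycle lengths with a large common divisor. For independent uniform integers, the largest pairwise gcd was studied by Darling and Pyle \cite{DP} and by Fern\'andez and Fern\'andez \cite{FF}.

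Asymptotic statements refer to an arbitrary sequence of classical groups with $n\to\infty$, along which $q$ may vary. We always assume that $n$ is large. Implied constants are absolute unless a dependence is indicated. The following notation is used throughout.
\begin{itemize}
\item $(a,b)$, $[a,b]$: gcd and lcm, where integers are meant. $\phi,\tau,\mu$: the Euler, divisor and M\"obius functions. $H_k=\sum_{j\le k}1/j$, and $k^+=\max(k,0)$.
\item {\em Cycle}: a pair $x=(a,\sigma)$ with length $|x|=a\in\{1,\dots,n\}$ and sign $\sigma$ satisfying $\sigma^m=1$.
\item {\em Configuration}: a finite multiset $c$ of cycles. Its total length is $|c|$, and $c_b$ consists of its cycles of length at most $b$. Configurations are ordered by inclusion.
\item $\lambda(x)=1/(m|x|)$. The cycles of length divisible by $d$ have total $\lambda$-mass at most $2L/d$.
\item $R(a,\sigma)=\{\rho\in{\mathbb C}:\rho^a=\sigma\}$, and $R(c)=\bigcup_{x\in c}R(x)$.
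\item $\delta(x,x')=|R(x)\cap R(x')|$.
\item $\nu_\rho(c)$: the number of members $x$ of $c$ with $\rho\in R(x)$.
\item $\D(c)=|c|-|R(c)|=\sum_\rho(\nu_\rho-1)^+$.
\item $\bS(c)=\sum_\rho\binom{\nu_\rho}{2}$, the sum of $\delta$ over unordered pairs of members of $c$.
\item $\W(c)=\bS(c)-\D(c)=\sum_\rho\binom{(\nu_\rho-1)^+}{2}$.
\item $\xi$: the cycles of a uniformly random permutation of $n$ letters, with independent uniform signs. For $SO^\pm$ and $Spin^\pm$ we impose the {\em sign condition}: the product of the signs is conditioned to equal the type $\pm1$.
\item $\eta$: the random configuration in which the multiplicities of the cycles $x$ are independent Poisson variables with means $\lambda(x)$.
\item $\chi_\theta(v)=\min(1,\theta v)$.
\item $\Y^*=\D(\eta)/s-\log L-C$.
\item $\Z$: a variable with Landau's distribution (\ref{i1}). It satisfies $E(e^{-t\Z})=t^t$ for $t>0$, and it is stable with L\'evy measure $y^{-2}dy$ on $(0,\infty)$.
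\end{itemize}

\section{Reduction from $\V$ to $\D$}

We start with the elementary properties of $\D$. For any two configurations,
\begin{equation}\label{add}
\D(c+c')=\D(c)+\D(c')+|R(c)\cap R(c')|
\le \D(c)+\bS(c')+\sum_{x\in c'}\sum_{z\in c}\delta(x,z).
\end{equation}
In particular $\D$ is increasing, as are $\bS$ and $\W$.

Define the {\em level} of a root of unity $\rho$ to be the order of $\rho^m$. There are $m\phi(d)$ roots of level $d$. Such a root lies in $R(a,\sigma)$ for exactly one sign $\sigma$ if $d\mid a$, and for no sign otherwise.

\begin{lemma}\label{overlap}
Let $g=\gcd(a,a')$. Then $\delta((a,\sigma),(a',\sigma'))=g$ for $m$ of the $m^2$ pairs of signs, and it is $0$ for the others.
\end{lemma}
\begin{proof}
A common root satisfies $\rho^{mg}=1$. The map $\rho\mapsto(\rho^a,\rho^{a'})$ is a homomorphism from the $mg$'th roots of unity to the group of pairs of signs, and its kernel has order $g$.
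\end{proof}

The group $\tilde G$ is the group of rational points of a connected reductive group. Let $\mathcal W$ be its Weyl group, and let $T_w\le\tilde G$ be a maximal torus of type $w\in\mathcal W$. We use the following formula \cite{Lehrer,NP}.

\begin{theorem}\label{tori}
(Lehrer; Niemeyer and Praeger) Let $Q$ be a union of semisimple conjugacy classes of $\tilde G$. The proportion of elements of $\tilde G$ whose semisimple part lies in $Q$ is
$$\frac1{|\mathcal W|}\sum_{w\in\mathcal W}\frac{|T_w\cap Q|}{|T_w|}.$$
\end{theorem}

The tori are well known (see \cite{BG}). For uniform $w$, the torus $T_w$ is described by the configuration $\xi$. For $GL$, $Sp$ and $SO$ it is a direct product of cyclic groups of orders $q^a-\sigma$, one for each $(a,\sigma)\in\xi$. For $U$ the orders are $q^a-(-1)^a$. Since $R(a,(-1)^a)=-R(a,1)$, these signs give the same value of $\D$ as the signs $+1$.

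The tori of $SL$ and $SU$ have index at most $q+1$ in those of $GL$ and $U$. The tori of $Spin$ map to those of $SO$ with kernel and cokernel of order at most $2$. In every case, therefore, the exponent of $T_w$ lies between $N/(q+1)$ and $2N$, where $N$ is a least common multiple of the following form.

\begin{lemma}\label{lcm}
Let $c$ consist of $K$ pairs $(a_i,\sigma_i)$ with $\sigma_i=\pm1$ and $\sum a_i=n$. Let $N$ be the least common multiple of the numbers $q^{a_i}-\sigma_i$. Then $N\le3q^n$, and for every $B\ge1$,
$$\log_qN=n-\D(c)+O\bigl(L+KB^2+\D(c)/B\bigr).$$
\end{lemma}
\begin{proof}
As in \cite{Sch2}, discarding repeated pairs gives $N\le q^n\prod_{a\ge1}(1+2^{-a})\le3q^n$.

Let $M(z)$ be the least common multiple of the polynomials $z^{a_i}-\sigma_i$. It is a product of distinct cyclotomic polynomials $\Phi_d$ with $d\le2n$, and $N$ divides $M(q)$. Let $r\ne p$ be a prime, and let $d_0$ be the order of $q$ modulo $r$. Recall that $r$ divides $\Phi_d(q)$ only if $d=d_0r^j$ for some $j\ge0$.

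Suppose $r$ is odd and divides $M(q)$. Take the largest $j$ for which $\Phi_{d_0r^j}$ divides $M$. This polynomial divides some $z^{a_i}-\sigma_i$. Since $R(a_i,\sigma_i)$ is closed under $r$'th powers, $\Phi_{d_0r^k}$ divides the same polynomial for every $k\le j$. Hence $N$ and $M(q)$ contain the same power of $r$.

If $r=2$, then $\Phi_{2^j}(q)\equiv2\pmod4$ for $j\ge2$, so the power of $2$ in $M(q)$ is at most $q^2n$. It follows that $\log_qN=\log_qM(q)+O(L)$.

Now write
$$M(q)=\prod_i(q^{a_i}-\sigma_i)\Big/\prod_d\Phi_d(q)^{w_d},$$
where $0\le w_d\le K$ and $\sum_d\phi(d)w_d=\D(c)$. The formula $\Phi_d(q)=q^{\phi(d)}\prod_{k|d}(1-q^{-k})^{\mu(d/k)}$ shows that $\log_q\Phi_d(q)=\phi(d)+O(1)$. Thus
$$\log_qM(q)=n-\D(c)+O\Bigl(K+\sum_dw_d\Bigr).$$
Only $O(B^2)$ integers $d$ have $\phi(d)\le B$, so $\sum_dw_d\ll KB^2+\D(c)/B$.
\end{proof}

Next we show that a random element of a torus has order close to the exponent.

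\begin{lemma}\label{index}
Let $t$ be uniform in a finite abelian group of exponent $N'\le6q^n$, and let ${\bf J}=\log_q(N'/{\rm order}(t))$. There is an absolute constant $c_1>0$ such that $P({\bf J}>y)\ll e^{-c_1y/L}$ for all $y\ge0$.
\end{lemma}
\begin{proof}
The group maps onto ${\mathbb Z}/N'{\mathbb Z}$. The image $j$ of $t$ is uniform, and $q^{\bf J}\le(j,N')$. The exponents of the different primes $r$ in $(j,N')$ are independent, and $r^i$ divides $(j,N')$ with probability at most $r^{-i}$. Put $B=2n\log q$ and $\alpha=1/(2\log B)$. Then
$$E(q^{\alpha{\bf J}})\le\prod_{r|N'}\Bigl(1+\sum_{i\ge1}\frac{r^{\alpha i}-r^{\alpha(i-1)}}{r^i}\Bigr)
=\prod_{r|N'}\Bigl(1+\frac{r^\alpha-1}{r-r^\alpha}\Bigr).$$
The primes $r\le B$ contribute $\exp O(\alpha\sum_{r\le B}r^{-1}\log r)=O(1)$. At most $B$ other primes divide $N'$, and each contributes $1+O(1/B)$. Since $\alpha\log q\gg1/L$, Markov's inequality gives the result.
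\end{proof}

\begin{lemma}\label{reduction}
Suppose $v/L\to\infty$. There are numbers $v^\pm=v+O(L^{1/3}v^{2/3})$ such that
$$\bigl(1-O(e^{-c_1(v/L)^{2/3}})\bigr)P(\D(\xi)\le v^-)-n^{-5}\ \le\ P(\Delta\le v)\ \le\ P(\D(\xi)\le v^+)+n^{-5}.$$
\end{lemma}
\begin{proof}
Obtain the random element of $G$ as the image of a uniform $A\in\tilde G$. The centre of $\tilde G$ has order at most $q^2$, and unipotent elements have order at most $p(2n+1)$. So replacing $\V$ by the order of the semisimple part of $A$ changes $\Delta$ by $O(L)$. By Theorem \ref{tori}, we may couple $A$ with $\xi$ and a uniform $t\in T_w$ so that this order equals the order of $t$.

The number ${\bf K}$ of cycles of $\xi$ satisfies $E(2^{\bf K})=n+1$, and hence
\begin{equation}\label{K}
P({\bf K}>10L)\le n^{-5}.
\end{equation}
Put $B=(v/L)^{1/3}$. When ${\bf K}\le10L$, Lemma \ref{lcm} gives
$$\Delta=\D(\xi)+{\bf J}+O\bigl((v+\D(\xi))/B\bigr),\qquad {\bf J}\ge0.$$
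Take $v^\pm=v(1\pm C_1/B)$ with $C_1$ a large constant. When ${\bf K}\le10L$, the inequality $\Delta\le v$ implies $\D(\xi)\le v^+$. Conversely, $\D(\xi)\le v^-$ and ${\bf J}\le v/B$ together imply $\Delta\le v$. By Lemma \ref{index}, $P({\bf J}>v/B\mid\xi)\ll e^{-c_1B^2}$.
\end{proof}

The distribution of $\D(\xi)$ does not involve $q$. This is why the results are uniform in $q$.

\section{Reduction from $\xi$ to $\eta$}

Three sums will be used repeatedly. Let $0<\theta\le\frac12$, $\chi=\chi_\theta$ and $\ell=\log(1/\theta)$. Then
\begin{equation}\label{sums}
\sum_{k\ge1}\frac{\chi(k)}{k^2}\ll\theta\ell,\qquad
\sum_{k\ge1}\frac{\tau(k)\chi(k)}{k^2}\ll\theta\ell^2,\qquad
\sum_{k\ge1}\frac{\chi(k)}{k[d,k]}\ll\theta\ell\,\frac{\tau(d)}{d}.
\end{equation}
The first two follow by splitting at $k=1/\theta$. For the third, write $k=gj$ with $g=(d,k)$. Since $\chi(gj)\le g\chi(j)$, the term is at most $\chi(j)/(dj^2)$. Now sum over $g\mid d$ and $j\ge1$.

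For a configuration $c$ with multiplicities $c(x)$, put ${\rm wt}(c)=\prod_x\lambda(x)^{c(x)}/c(x)!$. If all lengths in $c$ are at most $b$, then $P(\eta_b=c)=e^{-H_b}{\rm wt}(c)$. If $|c|=n$, Cauchy's formula gives $P(\xi=c)={\rm wt}(c)$; the sign condition, when present, multiplies this by $2$ or $0$.

The expected number of ordered $k$-tuples of distinct members of $\eta$ with lengths $a_1,\dots,a_k$ is $1/(a_1\cdots a_k)$. For $\xi$ it is the same if $\sum a_i\le n$, and zero otherwise.

Parts (a) and (b) of the next lemma lose only a constant factor, so they can be applied to very rare events.

\begin{lemma}\label{poisson}
For all real $v$:
\begin{itemize}
\item[(a)] $P(\D(\xi)\le v)\le e\,P(\D(\eta)\le v)$.
\item[(b)] $P(\D(\xi)\le v+L^{3/2})\gg P(\D(\eta)\le v)$.
\item[(c)] There is a coupling in which $P(|\D(\xi)-\D(\eta)|>L^{3/2})\ll L^{-1/3}$.
\end{itemize}
\end{lemma}
\begin{proof}
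(a) Form $\xi'$ by deleting from $\xi$ the cycle that contains the letter $1$. The length of this cycle is uniform on $\{1,\dots,n\}$. Given the length, what remains is a uniform permutation with independent signs, since the deleted cycle absorbs the sign condition. Hence for $|c|<n$,
$$P(\xi'=c)={\rm wt}(c)/n\le e\,P(\eta=c).$$
As $\D(\xi')\le\D(\xi)$, this proves (a).

In the rest of the proof, $\chi=\chi_\theta$ with $\theta=L^{-3/2}$. Note that $\sum_i\chi(v_i)<1$ implies $\sum_iv_i<L^{3/2}$.

(b) Let $b=\lfloor n/10\rfloor$, and let $\Sigma(c)$ be the sum of $\chi(k)/k$ over all $z\in c$ and all divisors $k$ of $|z|$. We have $E|\eta_b|=b$, and $E\Sigma(\eta_b)\ll L^{-1/2}\log L$ by (\ref{sums}). So the decreasing event
$$|\eta_b|\le n/2,\qquad \Sigma(\eta_b)\le L^{-1/4}$$
has probability at least $\frac12$. By Harris's inequality (decreasing functions of independent variables are positively correlated), its intersection with $\{\D(\eta_b)\le v\}$ has probability at least $\frac12P(\D(\eta)\le v)$.

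Fix $c$ in this intersection. There are $\gg n^2$ triples of integers $a_1,a_2,a_3>b$ with sum $n-|c|$. An integer $k$ divides a specified entry in at most $n^2/k$ of them, and two specified entries in at most $n^2/k^2$. Therefore the average over these triples of
$$\sum_{i<j}\chi((a_i,a_j))+\sum_i\sum_{z\in c}\chi((a_i,|z|))$$
is $\ll\sum_k\chi(k)/k^2+\Sigma(c)=o(1)$. So the displayed sum is less than $1$ for $\gg n^2$ triples.

By (\ref{add}), adding to $c$ three cycles with such lengths gives $\D\le v+L^{3/2}$, whatever their signs. The probability that $\xi$ is one of these completions of $c$ is
$$\gg n^2\cdot{\rm wt}(c)/n^3\gg P(\eta_b=c).$$
The sign condition has no effect, because we sum over the signs of the three new cycles. Summing over $c$ proves (b).

(c) Now let $b=\lfloor n/L\rfloor$. The counts of cycles of lengths $1,\dots,b$ in a random permutation are within total variation distance $O(b/n)$ of independent Poisson variables with means $1,\frac12,\dots,\frac1b$ (Arratia and Tavar\'e \cite{AT}). With probability at least $1-b/n$ there is a longer cycle, which absorbs the sign condition. Hence we can arrange that $P(\xi_b\ne\eta_b)\ll1/L$.

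In either $\xi$ or $\eta$, sum $\chi(\delta(x,z))$ over the pairs of distinct members with $|x|>b$. The expectation of this sum is at most
$$\sum_k\chi(k)\,\frac{1+\log(n/b)}{k}\cdot\frac{2L}{k}\ll L^{-1/2}\log^2L .$$
By (\ref{add}), both $\D(\xi)-\D(\xi_b)$ and $\D(\eta)-\D(\eta_b)$ lie between $0$ and $L^{3/2}$, except with probability $O(L^{-1/3})$.
\end{proof}

\section{Key Estimate}

In this section $\D,\bS,\W$ and $\nu_\rho$ are evaluated at $\eta$ unless another argument is shown. We have $\D=\bS-\W$. The next lemma says that, in the Laplace transform of $\D$, the pairs that make up $\bS$ may be treated as independent and $\W$ may be replaced by its mean. Put
$$F(\theta)=E(e^{-\theta\D}),\qquad
\Psi(\theta)=\frac12\sum_{x,x'}\lambda(x)\lambda(x')\bigl(1-e^{-\theta\delta(x,x')}\bigr).$$
We use Harris's inequality and the Mecke formula; see \cite{LP} for both. The Mecke formula states that, for $f\ge0$, the expected sum of $f(x_1,\dots,x_k;\eta)$ over ordered $k$-tuples of distinct members of $\eta$ is
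$$\sum_{x_1,\dots,x_k}\lambda(x_1)\cdots\lambda(x_k)\,Ef(x_1,\dots,x_k;\eta+x_1+\dots+x_k).$$

\begin{lemma}\label{key}
For $0<\theta\le1/L$,
$$\log F(\theta)=-\Psi(\theta)+\theta E(\W)+O\bigl(L^3\theta^2\log^3(1/\theta)\bigr).$$
\end{lemma}
\begin{proof}
Write $\chi=\chi_\theta$ and $\ell=\log(1/\theta)\ge\log L$. Let $E_\theta({\bf X})=E({\bf X}e^{-\theta\D})/F(\theta)$. Then
$$-(\log F)'(\theta)=E_\theta(\bS)-E_\theta(\W).$$
The lemma will follow by integration from $0$ to $\theta$ once we show that
\begin{equation}\label{two}
E_\theta(\bS)=\Psi'(\theta)+O(L^3\theta\ell^3),\qquad E_\theta(\W)=E(\W)+O(L^3\theta\ell^3).
\end{equation}

Define $\beta(x)=\sum_z\lambda(z)\chi(\delta(x,z))$. Let $B_d$ be the sum of $\lambda(x)\beta(x)$ over the cycles $x$ of length divisible by $d$. By Lemma \ref{overlap} and (\ref{sums}),
\begin{equation}\label{Bd}
B_d\le\sum_k\chi(k)\frac{2L}{[d,k]}\cdot\frac{2L}{k}\ll L^2\theta\ell\,\frac{\tau(d)}d .
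\end{equation}

Fix a configuration $c$, and let ${\bf I}=\sum_{x\in c}\sum_{z\in\eta}\delta(x,z)$. Since $\eta$ is Poisson,
$$E(e^{-\theta{\bf I}})=\exp\Bigl(-\sum_z\lambda(z)\bigl(1-e^{-\theta\sum_{x\in c}\delta(x,z)}\bigr)\Bigr)
\ge\exp\Bigl(-\sum_{x\in c}\beta(x)\Bigr).$$
Let ${\bf X}\ge0$ be a bounded decreasing function of $\eta$. Apply (\ref{add}), and then apply Harris's inequality to the three decreasing functions ${\bf X}$, $e^{-\theta\D}$ and $e^{-\theta{\bf I}}$. The result is
\begin{equation}\label{harris}
\frac{E({\bf X}e^{-\theta\D(\eta+c)})}{F(\theta)}\ge E({\bf X})\exp\Bigl(-\theta\bS(c)-\sum_{x\in c}\beta(x)\Bigr).
\end{equation}

We first estimate $E_\theta(\bS)$. By the Mecke formula,
$$E_\theta(\bS)=\frac12\sum_{x,x'}\lambda(x)\lambda(x')\delta(x,x')\,\frac{E(e^{-\theta\D(\eta+x+x')})}{F(\theta)}.$$
The last fraction is at most $e^{-\theta\delta(x,x')}$, by the identity in (\ref{add}). It is at least $e^{-\theta\delta(x,x')}(1-\beta(x)-\beta(x'))$, by (\ref{harris}) with ${\bf X}=1$. If $\delta(x,x')=d>0$, then $d$ divides both lengths. Hence
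$$0\le\Psi'(\theta)-E_\theta(\bS)\le\sum_dde^{-\theta d}\cdot\frac{2L}d\,B_d
\ll L^3\theta\ell\sum_d\frac{\tau(d)}de^{-\theta d}\ll L^3\theta\ell^3 .$$

We turn to $E_\theta(\W)$. Since $\W$ is increasing, Harris's inequality gives $E_\theta(\W)\le E(\W)$. For the other direction, note that
$$\binom{\nu-1}2=\frac{\nu(\nu-1)(\nu-2)}{2\nu}\qquad(\nu\ge1).$$
Let $\sum^\rho$ denote a sum over cycles whose root sets all contain $\rho$. The Mecke formula gives
$$E(\W e^{-\theta\D})=\frac12\sum_\rho\ \sideset{}{^\rho}\sum_{x_1,x_2,x_3}\lambda(x_1)\lambda(x_2)\lambda(x_3)\,
E\Bigl(\frac{e^{-\theta\D(\eta+x_1+x_2+x_3)}}{\nu_\rho+3}\Bigr).$$
The function ${\bf X}=1/(\nu_\rho+3)$ is decreasing, so (\ref{harris}) applies to it. Comparing with the same formula at $\theta=0$, we find that $E(\W)-E_\theta(\W)$ is at most
\begin{equation}\label{Werr}
\sum_\rho E\Bigl(\frac1{\nu_\rho+3}\Bigr)\sideset{}{^\rho}\sum_{x_1,x_2,x_3}\lambda(x_1)\lambda(x_2)\lambda(x_3)
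\Bigl(\sum_{i<j}\chi(\delta(x_i,x_j))+\sum_i\beta(x_i)\Bigr).
\end{equation}

There are at most $2d$ roots $\rho$ of level $d$. For each of them, $\nu_\rho$ is Poisson with mean
$$\lambda_d=\frac{H_{\lfloor n/d\rfloor}}{md}\le\frac{2L}d,$$
and so $E(1/(\nu_\rho+3))\le\min(1,1/\lambda_d)$. Two cycles that both contain $\rho$ have $\delta=dj$ for some $j\ge1$, and then $dj$ divides both lengths. By (\ref{sums}), the terms of (\ref{Werr}) that involve $\chi$ contribute
$$\ll\sum_dd\cdot\frac Ld\sum_j\chi(dj)\frac{L^2}{(dj)^2}=L^3\sum_k\frac{\tau(k)\chi(k)}{k^2}\ll L^3\theta\ell^2 .$$
By (\ref{Bd}), the terms that involve $\beta$ contribute
$$\ll\sum_dd\,\min(\lambda_d,\lambda_d^2)B_d\ll L^3\theta\ell\sum_d\frac{\tau(d)}d\min\Bigl(1,\frac Ld\Bigr)\ll L^3\theta\ell\log^2L .$$
This proves (\ref{two}).
\end{proof}

It remains to evaluate the two main terms. By M\"obius inversion, for $y\ge1$,
\begin{equation}\label{coprime}
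\Lambda(y):=\sum_{\substack{a,b\le y\\(a,b)=1}}\frac1{ab}=\sum_{k\le y}\frac{\mu(k)}{k^2}H_{\lfloor y/k\rfloor}^2=\frac6{\pi^2}\log^2y+O(\log2y).
\end{equation}

\begin{theorem}\label{laplace}
Uniformly for $1/L\le t\le L/10$,
$$\log E(e^{-t\Y^*})=t\log t+O\Bigl(\frac t{\sqrt L}+\frac{t^2\log^3L}L\Bigr).$$
\end{theorem}
\begin{proof}
Put $\theta=t/s$. Then $\theta\le1/L$ and $\log(1/\theta)\ll\log L$.

By Lemma \ref{overlap}, $\Psi(\theta)=\sum_{g\ge1}r_g(1-e^{-\theta g})$, where
$$r_g=\frac{\Lambda(n/g)}{2mg^2}=\frac{s+O(L\log2g)}{g^2}.$$
This estimate also holds for $g>n$, where $r_g=0$. The function $\sum_g(1-e^{-\theta g})/g^2$ has derivative $-\log(1-e^{-\theta})$, so it equals $\theta(1-\log\theta)+O(\theta^2)$. Therefore
\begin{equation}\label{Psi}
\Psi(\theta)=t(1+\log s-\log t)+O(tL^{-1}\log^2L).
\end{equation}

Let $f(v)=v^2/2-v+1-e^{-v}$. This is the mean of $\binom\nu2-(\nu-1)^+$ when $\nu$ is Poisson with mean $v$. Thus $E(\W)=m\sum_d\phi(d)f(\lambda_d)$. We have $\lambda_d=(L+O(\log2d))/(md)$ for all $d\ge1$, and $0\le f'(v)\le\min(v,v^2)$. So, with $y=L/m$,
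$$E(\W)=m\sum_{d\ge1}\phi(d)f(y/d)+O(L\log^2L).$$
For $2<\Re z<3$ we have $\int_0^\infty f(v)v^{-z-1}dv=-\Gamma(-z)$. By Mellin inversion,
$$\sum_{d\ge1}\phi(d)f(y/d)=\frac1{2\pi i}\int_{\Re z=5/2}-\Gamma(-z)\frac{\zeta(z-1)}{\zeta(z)}\,y^z\,dz .$$
Move the line of integration to $\Re z=3/2$. The gamma factor decays exponentially in the strip, so the new integral is $O(y^{3/2})$. The only pole crossed is the double pole at $z=2$. With $z=2+w$,
$$-\Gamma(-z)=\frac{1+(\gamma-\frac32)w+O(w^2)}{2w},\qquad \zeta(z-1)=\frac{1+\gamma w+O(w^2)}w .$$
The residue is therefore $\frac{3y^2}{\pi^2}(\log y+c_0)$, where $c_0=2\gamma-\frac32-\zeta'(2)/\zeta(2)$. Hence
\begin{equation}\label{EW}
E(\W)=s\bigl(\log(L/m)+c_0\bigr)+O(L^{3/2}).
\end{equation}
Finally,
$$1+\log s-\log(L/m)-c_0=\log L+C.$$
Substituting (\ref{Psi}) and (\ref{EW}) into Lemma \ref{key} proves the theorem.
\end{proof}

\section{The Limit Law}

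\begin{theorem}\label{main}
For every sequence of classical groups with $n\to\infty$,
$$\Y=\frac{m\pi^2}3\cdot\frac{n-\log_q\V}{\log^2n}-\log\log n-C$$
converges in distribution to $\Z$.
\end{theorem}
\begin{proof}
By Theorem \ref{laplace}, $E(e^{-t\Y^*})\to t^t=E(e^{-t\Z})$ for each $t>0$. Multiply the laws of $\Y^*$ and $\Z$ by $e^{-y}$ and normalize them. The moment generating functions of the new laws converge in a neighbourhood of $0$, so these laws converge weakly. Testing against $e^yf(y)$ gives $Ef(\Y^*)\to Ef(\Z)$ for every continuous $f$ with compact support. Hence $\Y^*\to\Z$ in distribution.

Fix $x$, and let $v=s(\log L+C+x)$. The numbers $v^\pm$ of Lemma \ref{reduction} are $v+o(s)$, and $L^{3/2}=o(s)$. Since $\Z$ has a continuous distribution, Lemmas \ref{reduction} and \ref{poisson}(c) give $P(\Delta\le v)\to P(\Z\le x)$.
\end{proof}

\section{Estimating the Tails}

We begin with small orders. They are caused by a single pair of cycles with a large overlap.

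\begin{theorem}\label{small}
If $y/L^2\to\infty$ and $y/n\to0$, then
$$P(\Delta>s\log L+y)\sim\psi(y),\qquad\text{where }\ \psi(y)=\frac3{m\pi^2}\,\frac{\log^2(n/y)}y .$$
\end{theorem}
\begin{proof}
Apply Lemma \ref{reduction} with $v=s\log L+y$. Then $v^\pm=v+o(y)$, and the additive errors are $O(n^{-5}+e^{-c_1y^{1/3}})=o(\psi(y))$. Also $\psi(y')\sim\psi(y)$ whenever $y'\sim y$. So it is enough to prove the theorem with $\D(\xi)$ in place of $\Delta$. By passing to subsequences we may treat two ranges separately.

{\em First range: $y\le L^2\log^3L$.} Here $\psi(y)\sim s/y$. Let $k=\lfloor y/s\rfloor$, so that $k\to\infty$ and $k\ll\log^3L$. Let $\Y_1,\dots,\Y_k$ be independent copies of $\Y^*$. Theorem \ref{laplace} at $t/k$ shows that, for each fixed $t>0$,
$$E\exp\Bigl(-t\sum_{i=1}^k\frac{\Y_i-\log k}k\Bigr)\to t^t .$$
As in the proof of Theorem \ref{main}, the sum converges in distribution to $\Z$. Its terms tend to $0$ in probability, since the laws of $\Y^*$ are tight.

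When the row sums of a null array converge, the summed tail probabilities converge to the tail of the L\'evy measure of the limit, at its points of continuity \cite[Chapter 15]{Kal}. Thus
$$kP(\Y^*-\log k>\alpha k)\to1/\alpha\qquad\text{for each }\alpha>0.$$
By monotonicity, $P(\D(\eta)>s\log L+y')\sim s/y$ whenever $y'\sim y$. Lemma \ref{poisson}(c) transfers this to $\xi$, because $L^{-1/3}=o(s/y)$.

{\em Second range: $y>L^2\log^3L$.} Now $s\log L=o(y)$, so it is enough to show that $P(\D(\xi)>y)\sim\psi(y)$ throughout this range. Let ${\bf N}_y$ count the unordered pairs of members of $\xi$ with $\delta>y$.

By Lemma \ref{overlap}, the expected number of pairs with $\delta=g$ is $1/(2mg^2)$ times the sum of $1/(ab)$ over coprime $a,b$ with $a+b\le n/g$. The sign condition affects only the terms with $a+b=n/g$, and it changes this sum by $O(1)$. The sum lies between $\Lambda(n/(3g))$ and $\Lambda(n/g)$. So (\ref{coprime}) gives
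$$E({\bf N}_y)=\sum_{y<g\le n}\frac{3\log^2(n/g)+O(\log(2n/g))}{m\pi^2g^2}\sim\psi(y).$$

Let $\chi=\chi_{1/y}$, and let ${\bf Q}$ be the sum of $\chi(\delta(\omega))\chi(\delta(\omega'))$ over all $\omega\ne\omega'$, where $\omega$ and $\omega'$ are unordered pairs of members of $\xi$. Two such pairs are either disjoint or share one cycle. Hence, by (\ref{sums}),
$$E({\bf Q})\ll\Bigl(L^2\sum_k\frac{\chi(k)}{k^2}\Bigr)^2+L^3\sum_{d,k}\frac{\chi(d)\chi(k)}{dk[d,k]}\ll\frac{L^4\log^2y}{y^2}.$$
This is $o(\psi(y))$. Indeed, its ratio to $\psi(y)$ is $\ll L^2y^{-1}\log^2y\ll1/\log L$ if $y\le\sqrt n$, and is $\ll L^6/\sqrt n$ otherwise.

If ${\bf N}_y\ge1$, then $\D(\xi)>y$. Since ${\bf N}_y({\bf N}_y-1)\le{\bf Q}$,
$$P(\D(\xi)>y)\ge E({\bf N}_y)-E({\bf Q})\sim\psi(y).$$
For the upper bound, fix $0<\eps<1$. Suppose $\D(\xi)>y$ and ${\bf N}_{(1-\eps)y}=0$. Then the numbers $\chi(\delta(\omega))$ are at most $1-\eps$, and their sum is $\bS(\xi)/y>1$. This forces ${\bf Q}\ge\eps$. Consequently
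$$P(\D(\xi)>y)\le E({\bf N}_{(1-\eps)y})+E({\bf Q})/\eps\sim\psi(y)/(1-\eps).$$
Now let $\eps\to0$.
\end{proof}

On the other side, the doubly exponential tail of $\Z$ persists until $\Delta$ is a vanishing fraction of its typical value.

\begin{theorem}\label{large}
If $x\to\infty$ and $e^x=o(L/\log^3L)$, then $-\log P(\Y\le-x)\sim e^{x-1}$.
\end{theorem}
\begin{proof}
We first prove this for $\Y^*$. If $t\asymp e^x$, Theorem \ref{laplace} gives $\log E(e^{-t\Y^*})=t\log t+o(t)$. With $t=e^{x-1}$,
$$P(\Y^*\le-x)\le e^{-tx}E(e^{-t\Y^*})=e^{-t+o(t)}.$$

For the lower bound, fix $0<\eps<1$ and take $t=e^{x-1+\eps}$. Let $\tilde P$ be the probability measure with density proportional to $e^{-t\Y^*}$. For $\alpha=\pm\eps/2$,
$$\log\tilde E\bigl(e^{-\alpha t(\Y^*+x+\eps)}\bigr)=t\bigl((1+\alpha)\log(1+\alpha)-\alpha+o(1)\bigr)\le t(\alpha^2+o(1)).$$
By Markov's inequality, $\tilde P(-x-2\eps\le\Y^*\le-x)\to1$. Therefore
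$$P(\Y^*\le-x)\ge(1-o(1))\,e^{-t(x+2\eps)}E(e^{-t\Y^*})=e^{-t(1+\eps+o(1))}.$$
Letting $\eps\to0$ proves the assertion for $\Y^*$.

The threshold $v=s(\log L+C-x)$ lies between $L^2$ and $L^2\log L$. So Lemma \ref{reduction} and Lemma \ref{poisson}(a),(b) change $x$ by $o(1)$. They change the probability by a bounded factor and an added term $O(n^{-5})$. Since $e^x\to\infty$ and $e^x=o(L)$, these changes do not affect the conclusion.
\end{proof}

For still larger orders, almost every cycle length must avoid having a divisor of intermediate size. Let $\Pi$ be a Poisson process on $(0,\infty)$ with intensity $dt/t$. For $0<u<1$, define
$$h(u)=P\bigl(\text{some finite subset of $\Pi$ has its sum in }(u,1]\bigr).$$
Limits of the following kind go back to Tenenbaum \cite{Ten}. We include a proof of the form that we need.

\begin{lemma}\label{divisors}
Choose $a\le n$ with probability $1/(aH_n)$. For fixed $0<\alpha<\beta$, the probability that $a$ has a divisor in $(L^\alpha,L^\beta]$ tends to $h(\alpha/\beta)$. The function $h$ is continuous and nonincreasing, and
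$$h(u)=1-e^{-\gamma}u\quad(0<u\le\tfrac12),\qquad
h(u)\asymp(1-u)^{\delta_0}\Bigl(\log\frac2{1-u}\Bigr)^{-3/2}\quad(\tfrac12\le u<1),$$
where $\delta_0=1-(1+\log\log2)/\log2=0.086\ldots$.
\end{lemma}
\begin{proof}
Call the probability $p_n$. We have $P(d\mid a)\le1/d$ for all $d$, and $P(d\mid a)\sim1/d$ uniformly for $d$ up to any fixed power of $L$. Fix a small $\kappa>0$. Consider the points $\log r/\log L$, for primes $r\mid a$ in $(L^\kappa,L^\beta]$. By Mertens' theorem and the method of factorial moments, they converge in distribution to $\Pi\cap(\kappa,\beta]$.

With probability $1-o(1)$, none of these primes divides $a$ twice. The part of $a$ composed of primes up to $L^\kappa$ has expected logarithm $O(\kappa\log L)$, so it exceeds $L^{\sqrt\kappa}$ with probability $O(\sqrt\kappa)$. The process $\Pi$ is invariant under scaling, and almost surely no finite subsum equals a given positive number. It follows that
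\begin{equation}\label{sandwich}
h(\alpha/\beta)\le\liminf p_n\le\limsup p_n\le h\bigl((\alpha-\sqrt\kappa)/\beta\bigr)+O(\sqrt\kappa).
\end{equation}

Ford \cite[Theorem 1(v)]{Ford} proved the following. If $X>10^5$, $100\le y\le\sqrt X$ and $2y\le y^{1+w}\le y^2$, then the number of integers up to $X$ with a divisor in $(y,y^{1+w}]$ is $\asymp Xw^{\delta_0}(\log(2/w))^{-3/2}$.

Partial summation and the first inequality of (\ref{sandwich}) now show that $h(u)\to0$ as $u\to1$. By scaling, $0\le h(u)-h(u')\le h(u/u')$ for $u<u'$. So $h$ is continuous, and (\ref{sandwich}) gives $p_n\to h(\alpha/\beta)$. Ford's theorem then gives the order of magnitude of $h$.

Finally let $u\le\frac12$. We claim that there is no finite subsum in $(u,1]$ exactly when the sum of all points of $\Pi\cap(0,1]$ is at most $u$. Indeed, suppose that sum exceeds $u$. Either a single point lies in $(u,1]$, or all these points are at most $u$ and the first partial sum exceeding $u$ is at most $2u\le1$. The converse is clear. The sum of $\Pi\cap(0,1]$ has Dickman's distribution, whose density is $e^{-\gamma}$ on $[0,1]$ (see \cite[Chapter 4]{ABT}). Hence $1-h(u)=e^{-\gamma}u$.
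\end{proof}

\begin{theorem}\label{verylarge}
For fixed $0<u<1$, $\ P(\Delta\le L^{1+u})=n^{-h(u)+o(1)}$.
\end{theorem}
\begin{proof}
By Lemmas \ref{reduction} and \ref{poisson}(a), it is enough to show that
\begin{equation}\label{goal}
P(\D(\eta)\le2L^{1+u})\le n^{-h(u)+o(1)},\qquad P(\D(\xi)\le\tfrac12L^{1+u})\ge n^{-h(u)+o(1)}.
\end{equation}
Fix a small $\eps>0$. The {\em mass} of a set of integers will mean the sum of their reciprocals.

{\em Upper bound.} Let $\mathcal A$ be the set of $a\le n$ that have a divisor in $(L^{u+\eps},L^{1-2\eps}]$ and are not divisible by any power of $2$ exceeding $L^\eps$. By Lemma \ref{divisors}, its mass is $(h_\eps+o(1))L$, where $h_\eps=h(\frac{u+\eps}{1-2\eps})$.

Multiplying that divisor by a power of $2$, we can choose for each $a\in\mathcal A$ a divisor $d\in(L^{u+\eps},L^{1-\eps}]$ with $a/d$ odd. Then $R(d,\sigma)\subseteq R(a,\sigma)$. Call $(d,\sigma)$ the label of the cycle $(a,\sigma)$. There are at most $2L^{1-\eps}$ labels.

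Build $\eta$ one cycle at a time. Whenever a label is repeated, $\D$ increases by at least $L^{u+\eps}$. So if $\D(\eta)\le2L^{1+u}$, at most $4L^{1-\eps}$ members of $\eta$ have length in $\mathcal A$. The number of such members is Poisson with mean $(h_\eps+o(1))L$, so this event has probability at most $n^{-h_\eps+o(1)}$. Letting $\eps\to0$ proves the first half of (\ref{goal}).

{\em Lower bound.} Put $y_1=L^{u-2\eps}$, $y_2=L^{1+2\eps}$ and $\kappa=1-h(\frac{u-2\eps}{1+2\eps})>0$. Call $a\le n/L^2$ {\em good} if it has no divisor in $(y_1,y_2]$ and
\begin{equation}\label{good}
\sum_{d|a,\ d\le y_1}d\le L^{u-\eps},\qquad\sum_{d|a,\ d>y_2}\frac1d\le L^{-1-\eps}.
\end{equation}
Under the distribution of Lemma \ref{divisors}, these two sums have means at most $y_1$ and $2/y_2$. So (\ref{good}) fails with probability $O(L^{-\eps})$, and the good integers have mass $(\kappa+o(1))L$.

Let $k=\lfloor\kappa L\rfloor$. Choose good integers $a_1,\dots,a_k$ in succession so that all pairwise gcd's are at most $y_2$. At any step, the earlier choices exclude mass at most
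$$\sum_i\ \sum_{d|a_i,\ d>y_2}\frac{2L}d\le2L^{1-\eps}.$$
Hence the sum of $1/(a_1\cdots a_k)$ over all such sequences is at least $((\kappa+o(1))L)^k$.

Let $n'=n-\sum a_i\ge n/2$. Complete the sequence with coprime positive integers $b,b'$ such that $b+b'=n'$ and neither has a gcd exceeding $y_2$ with any $a_i$. By (\ref{good}), the number of choices is at least
$$\phi(n')-2nL^{-\eps}\gg n/\log L.$$
By Cauchy's formula, the probability that the cycle lengths of $\xi$ form one of the resulting lists is
$$\gg\frac{((\kappa+o(1))L)^k}{(k+2)!}\cdot\frac1{n\log L}=n^{\kappa-1+o(1)}.$$

For such a list, the gcd of $a_i$ with any other entry is a divisor of $a_i$ that is at most $y_2$, and hence at most $y_1$. So a root shared by this cycle and another has level $d$ with $d\mid a_i$ and $d\le y_1$. By (\ref{good}) there are at most $2L^{u-\eps}$ such roots. Start with the cycles of lengths $b$ and $b'$, and add the others one at a time. For every choice of signs,
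$$\D(\xi)\le1+2kL^{u-\eps}\le\tfrac12L^{1+u}.$$
Letting $\eps\to0$ proves the second half of (\ref{goal}).
\end{proof}

\section{Estimating $E(\log\V)$ and $E(\V)$}

Because of the heavy tail in Theorem \ref{small}, the mean of $\Delta$ is much larger than its typical value $s\log L$.

\begin{corollary}
Uniformly in $q$,
$$E(\log_q\V)=n-\frac{1+o(1)}{m\pi^2}\log^3n .$$
\end{corollary}
\begin{proof}
The bounds of Section 2 give
\begin{equation}\label{max}
\V\le6p(2n+1)q^n,
\end{equation}
so $-O(L)\le\Delta\le n$. Therefore $E(\Delta)=\int_0^nP(\Delta>v)\,dv+O(L)$. The range $v\le L^{5/2}$ contributes at most $L^{5/2}$. By Theorem \ref{small}, the range $v\ge n/L$ contributes at most $nP(\Delta>n/L)\ll L\log^2L$. In the remaining range, $P(\Delta>v)\sim\psi(v)$ uniformly, and the integral of $\psi$ is asymptotic to $L^3/(m\pi^2)$.
\end{proof}

The mean of $\V$ is controlled by the opposite tail. The cases $GL$ and $U$ of the last corollary are the theorems of Stong and Schmutz.

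\begin{corollary}
For fixed $q$, the estimate (\ref{mean}) holds for all classical groups.
\end{corollary}
\begin{proof}
With probability $1/n$, $\xi$ is a single cycle. The torus then has exponent $N'\asymp_qq^n$, and a proportion at least $\phi(N')/N'\gg_q1/L$ of its elements have order $N'$. So $E(\V)\gg_qq^n/(nL)$.

For the upper bound we first show that, except with probability $O_q(n^{-5})$, every eigenvalue on the natural module has multiplicity $O(L^3)$. It is enough to treat $GL$, $U$, $Sp$ and $SO$, because the other groups $\tilde G$ act through subgroups of index at most $q+1$ in these. By Theorem \ref{tori} we may work with a random element of a random torus.

Put $r=-q$ in the unitary case and $r=q$ otherwise. A cycle of length $a$ contributes the eigenvalues $\alpha^{r^j}$, $0\le j<a$, and also their inverses when $m=2$. Here $\alpha$ is uniform in a subgroup of $\overline{\mathbb F}_q^{\,*}$ of order $q^a\pm1$. In $SO(2n+1,q)$ there is one further eigenvalue.

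If some value occurs three times among the $\alpha^{r^j}$, then $\alpha^{r^j}=\alpha$ for some $1\le j\le a/2$. This has probability $O(q^{-a/2})$. So, except with probability $O(nq^{-L^2/2})$, it happens for no cycle of length $a>L^2$. Each cycle then contributes at most $2L^2$ to any multiplicity, and (\ref{K}) proves the claim.

Outside the exceptional event, the unipotent part has order $O_q(L^3)$, so $\V\ll_qL^3q^n$. On the exceptional event we use (\ref{max}). Theorem \ref{verylarge} now gives, for each fixed $0<u\le\frac12$,
$$E(\V)\ll_qq^n\Bigl(q^{-L^{1+u}}+L^3n^{-1+e^{-\gamma}u+o(1)}+n^{-4}\Bigr).$$
Letting $u\to0$ completes the proof.
\end{proof}

\end{document}
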